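# Indices of Iterates at Isolated Fixed Points: Dimension Four and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all sequences of fixed point indices $i(f^k,0)$, $k\ge 1$, that occur at a fixed point which is isolated as an invariant set. This is done for homeomorphisms of $\mathbb R^n$ with $n\ge4$ and for continuous maps with $n\ge3$, the cases that remained open. For homeomorphisms in dimension at least five, a sequence satisfying Dold's congruences occurs exactly when its zeta function is rational. In dimension four there is one further condition: all zeros of the zeta function are roots of unity. Every admissible sequence is realized by a volume-preserving bi-Lipschitz homeomorphism of either orientation. For continuous maps the same classification holds one dimension lower, with one additional family in dimension three.

## 1. Prelude

### 1.1. Index sequences and isolation

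Let $U\subset\mathbb R^n$ be a neighborhood of $0$ and let $f\colon U\to\mathbb R^n$ be continuous with $f(0)=0$. If $0$ is an isolated fixed point of every iterate, the fixed point indices $i_k=i(f^k,0)$ form the *index sequence*. We record it in the *zeta function*
$$
\zeta(t)=\exp\sum_{k\ge1}\frac{i_k}{k}\,t^k .
$$
Index sequences satisfy Dold's congruences [2], which say that $\zeta\in\mathbb Z[[t]]$. For $C^1$ maps they are bounded [16], and the possible sequences are listed in [5]. Without smoothness they are far more flexible, cf. [6, 15].

The fixed point is *isolated as an invariant set*, or *locally maximal*, if some compact neighborhood contains no full orbit $(x_k)_{k\in\mathbb Z}$ other than the constant orbit $0$. This hypothesis restores rigidity, and the basic problem is to decide which index sequences it allows.

For orientation-preserving homeomorphisms of the plane the answer is given by the index theorem of Le Calvez and Yoccoz [12], cf. also [3]. Ruiz del Portal and Salazar treated the orientation-reversing case [14], and Hernández-Corbato and Ruiz del Portal treated continuous planar maps [8]. For homeomorphisms of $\mathbb R^3$, Le Calvez, Ruiz del Portal and Salazar [11] proved that the index sequence is periodic and realized every periodic Dold sequence. The orientation-reversing case in $\mathbb R^3$ was classified by Hernández-Corbato, Le Calvez and Ruiz del Portal [7].

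In $\mathbb R^4$ there is an example with unbounded indices [11]. On this evidence, the introduction of [7] suggests that Dold's congruences are the only restriction to be expected in higher dimensions. We settle the problem in all remaining dimensions.

### 1.2. The classification

Consider two classes of integer sequences:
$$
\begin{aligned}
\mathscr R&=\{(i_k)\mid \zeta=P/Q\ \text{ for some } P,Q\in\mathbb Z[t] \text{ with } P(0)=Q(0)=1\},\\
\mathscr C&=\{(i_k)\in\mathscr R\mid P \text{ can be chosen so that all its roots are roots of unity}\}.
\end{aligned}
$$
The index sequences of locally maximal fixed points are exactly the following, cf. Theorems 5.2 and 5.3.

| | $n=3$ | $n=4$ | $n\ge5$ |
|---|---|---|---|
| homeomorphisms | known, [7, 11] | $\mathscr C$ | $\mathscr R$ |
| continuous maps | $\mathscr C\cup\{(-d^k)\mid d\in\mathbb Z\}$ | $\mathscr R$ | $\mathscr R$ |

For example, the sequence $2^k$ first occurs for homeomorphisms in dimension four, and $-2^k$ first occurs in dimension five. For $n\ge4$, prescribing the orientation or requiring preservation of volume imposes no further restriction.

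### 1.3. Discretization, spectrum and realization

Section 2 discretizes $f$ on a cubical grid to obtain its Conley index. Rationality of $\zeta$ is a standard consequence, cf. [3, 7].

Section 3 restricts the spectrum of the Conley index in degrees $1$ and $n$. The restriction in degree one is due to [7]. We include a short proof that does not use invertibility. Together with Szymczak's duality it yields the condition in dimension four. The statement in degree $n$ extends the treatment of planar sources in [8].

The main new step is the converse, carried out in Section 4. As in [7, 11] we take cones over maps of a sphere. We construct attracting blocks in $S^3$ and $S^4$ on whose homology arbitrary integer matrices act, and we make the resulting cones conservative. Section 5 assembles the classification and gives an application to periodic orbits.

## 2. Discretization and the index map

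In Sections 2 and 3, $0$ is a locally maximal fixed point of a continuous map $f$. We use the standard properties of the fixed point index on Euclidean neighborhood retracts (ENRs): additivity, commutativity and the Lefschetz–Hopf theorem, cf. [1, Ch. VII]. Homology has rational coefficients.

### 2.1. Cubical index pairs

The following construction is standard, cf. [10, 17].

**Lemma 2.1.** *There are finite unions $L\subset N\subset U$ of closed $n$-cubes of a grid such that $S=\operatorname{cl}(N\smallsetminus L)$ has the following properties:*

1. *$0$ is the center of a cube $\xi_0\subset S$, and $S$ contains no other full orbit;*
2. *$f(S)\subset\operatorname{int}N$;*
3. *$f(L)\cap S=\varnothing$.*

*Proof.* Let $D\subset U$ be a compact neighborhood of $0$ containing no other full orbit. Take a grid of mesh $\epsilon$ with a cube $\xi_0$ centered at $0$. Write $\xi\to\eta$ if $\xi\subset D$ and $f(\xi)\cap\eta\ne\varnothing$. Let $\mathcal S$ be the strongly connected component of $\xi_0$ in this directed graph. Let $\mathcal L$ be the set of cubes $\eta\notin\mathcal S$ with $\xi\to\eta$ for some $\xi\in\mathcal S$. Denote the corresponding unions by $S$ and $L$, and put $N=S\cup L$.

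Every point of $S$ lies on a periodic pseudo-orbit in $D$ whose jumps tend to zero with $\epsilon$. By a diagonal argument, any limit of such points lies on a full orbit in $D$. Hence $S$, and therefore $N$, shrinks to $\{0\}$ as $\epsilon\to0$. Fix $\epsilon$ with $N\subset D$.

Properties (1) and (2) hold by construction. If $\eta\in\mathcal L$ and $f(\eta)$ met $S$, then $\eta$ would belong to $\mathcal S$. This proves (3). ∎

### 2.2. The index map

Let $X=N/L$ with base point $*$, which is a disjoint point if $L=\varnothing$. We identify $X\smallsetminus\{*\}$ with $N\smallsetminus L$. The *index map* $g\colon X\to X$ is induced by $f$ on $S$ and fixes $*$. By Lemma 2.1 it is continuous, and it is constant near $*$.

The fixed points of $g^k$ are $0$ and $*$, and the latter has index one. Writing $g_q$ for the map induced on $\widetilde H_q(X)=H_q(N,L)$, the Lefschetz–Hopf theorem gives
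$$
i_k=\sum_{q=0}^n(-1)^q\operatorname{tr}g_q^k,
\qquad
\zeta(t)=\frac{\prod_{q\text{ odd}}\det(1-tg_q)}{\prod_{q\text{ even}}\det(1-tg_q)} .
\tag{2.1}
$$
These determinants have integer coefficients, so $(i_k)\in\mathscr R$.

Define
$$
\Omega=\{x\in X\mid g^m(x)=*\text{ for some }m\},\qquad W=X\smallsetminus\Omega,\qquad X_m=g^m(X).
$$
Since $g$ is constant near $*$, the set $\Omega$ is open and
$$
\text{every compact subset of }\Omega\text{ is mapped to }*\text{ by an iterate of }g.
\tag{2.2}
$$
The compact sets $X_m$ decrease, and $g$ maps $X_\infty=\bigcap_mX_m$ onto itself. A point of $X_\infty\cap W$ therefore lies on a full orbit in $S$, so $X_\infty\cap W=\{0\}$. By compactness,
$$
\text{every neighborhood of }0\text{ contains }X_m\cap W\text{ for all large }m.
\tag{2.3}
$$

The pair $(N,L)$ is a filtration pair in the sense of [4]. The set $\operatorname{spec}_q(f)$ of non-zero complex eigenvalues of $g_q$ is an invariant of the homological Conley index and does not depend on the pair. We use the following consequence of Szymczak's duality theorem.

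**Theorem 2.2** (Szymczak; see [7] for a proof). *Let $0$ be a locally maximal fixed point of a local homeomorphism $f$ of $\mathbb R^n$. Then*
$$
\operatorname{spec}_{n-q}(f)=\pm\operatorname{spec}_q(f^{-1}),\qquad 0\le q\le n,
$$
*with the plus sign if $f$ preserves orientation and the minus sign otherwise.*

## 3. The spectrum in the extreme degrees

Choose $r>0$ such that the closed ball of radius $r$ about $0$ lies in $\operatorname{int}\xi_0$. Let $B_j$ be the concentric closed ball of radius $r/j$.

### 3.1. Degree one

As in [7], the idea is that only finitely many branches of the unstable set contribute to the first homology.

**Proposition 3.1** (cf. [7]). *Every $\lambda\in\operatorname{spec}_1(f)$ is a root of unity.*

*Proof.* Choose $0\ne\omega\in H^1(X;\mathbb C)$ with $g^*\omega=\lambda\omega$. If $\gamma$ is a path in $X$ with endpoints in $\Omega$, then $g^m\gamma$ is a loop at $*$ for large $m$. Put
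$$
\langle\gamma\rangle=\lambda^{-m}\omega(g^m\gamma).
$$
This number is independent of $m$. It is additive under concatenation and invariant under homotopies with fixed endpoints. It vanishes on paths contained in $\Omega$ by (2.2), and $\langle g\gamma\rangle=\lambda\langle\gamma\rangle$.

Take a loop $\gamma_0$ with $\omega(\gamma_0)\ne0$. It meets $\Omega$, since otherwise $g^m\gamma_0$ would lie in $B_1$ for large $m$ by (2.3). After replacing it by an iterate, we may assume that $\gamma_0$ is based at $*$.

Since $B_1$ is simply connected, there is a function $u\colon B_1\cap\Omega\to\mathbb C$ such that $\langle\gamma\rangle=u(y)-u(x)$ for every path $\gamma$ in $B_1$ from $x\in\Omega$ to $y\in\Omega$. The function $u$ is locally constant. Whenever $g^p(B_j)\subset B_1$,
$$
u(g^py)-u(g^px)=\lambda^p\bigl(u(y)-u(x)\bigr),\qquad x,y\in B_j\cap\Omega .
\tag{3.1}
$$

*Step 1: a finite set of values.* Fix $j_0\ge2$ with $X_{j_0}\cap W\subset\operatorname{int}B_1$. Then $C=X_{j_0}\cap\partial B_1$ is a compact subset of $\Omega$. Hence $u(C)$ is finite, and $g^p(C)\subset\{*\}$ for some $p$.

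A *$j$-ray* is a path $\alpha$ in $X_j\cap\Omega$ from a point of $B_j$ to $*$. Its *value* is $u(\alpha(0))$. Let $F_j$ be the set of values of $j$-rays. Following a ray until it first meets $\partial B_1$ shows that $F_j\subset u(C)$ for $j\ge j_0$. The sets $F_j$ decrease, so there are $j_1\ge j_0$ and a finite set $F$ with $F_j=F$ for all $j\ge j_1$.

Choose $j\ge j_1$ such that $g(B_j)\cup g^p(B_j)\subset B_{j_1}$. Then $g$ maps $j$-rays to $j_1$-rays, and (3.1) gives
$$
\lambda(F-F)\subset F-F .
\tag{3.2}
$$

*Step 2: there are at least two values.* Choose $m\ge j$ with $X_m\cap W\subset\operatorname{int}B_j$ and put $\gamma=g^m\gamma_0$, so that $\langle\gamma\rangle\ne0$. The set $\gamma^{-1}(\operatorname{int}B_1)$ is a union of disjoint open intervals. Finitely many of them cover the compact set $\gamma^{-1}(W)$, and outside these $\gamma$ runs in $\Omega$. Thus $\langle\gamma|_{[a,b]}\rangle\ne0$ for one of these intervals $(a,b)$.

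Let $a'$ and $b'$ be the first and last parameters in $[a,b]$ at which $\gamma$ lies in $B_j$. The paths $\gamma|_{[a,a']}$ and $\gamma|_{[b',b]}$ lie in $X_m\cap\Omega$, so $u(\gamma(a'))\ne u(\gamma(b'))$. Each of these paths joins $B_j$ to $C$. Their images under $g^p$, suitably oriented, are therefore $j_1$-rays, and these rays have different values by (3.1).

It follows that the finite set $F-F$ contains a non-zero number. By (3.2), $\lambda$ is a root of unity. ∎

### 3.2. The top degree

We call $0$ a *source* if it has a compact neighborhood which every other forward orbit leaves.

**Proposition 3.2.** *If $\operatorname{spec}_n(f)\ne\varnothing$, then $0$ is a source and $i_k=(-1)^nd^k$ for some integer $d$.*

*Proof.* The subspace $\bigcap_m\operatorname{im}g_n^m$ is non-zero, and $g_n$ restricts to an automorphism of it. Choose a non-zero element $z$ of this subspace. In top degree, $z$ is a relative cubical cycle $\sum_{\xi\subset S}z_\xi\,\xi$.

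If a point $y\in\operatorname{int}\xi$ lies outside some $X_m$, then $z$ comes from the homology of $X\smallsetminus\{y\}$. Its image $z_\xi$ in $H_n(X,X\smallsetminus\{y\})\cong\mathbb Q$ is then zero. Thus the support of $z$ lies in $X_\infty$.

If $z_{\xi_0}=0$, this support is a compact subset of $X_\infty\smallsetminus\{0\}\subset\Omega$. By (2.2) an iterate of $g_n$ then kills $z$, which is impossible. Hence $B_1\subset X_\infty$. It follows that $B_1\cap W=\{0\}$, so $0$ is a source.

Choose $m$ with $X_m\cap W\subset\operatorname{int}B_1$. The compact set $X_m\smallsetminus\operatorname{int}B_1$ lies in $\Omega$ and contains $\partial B_1$. Let $g^p$ map it to $*$. Then $g^{m+p}$ factors as
$$
X\xrightarrow{\ g^m\ }X_m\longrightarrow B_1/\partial B_1\xrightarrow{\ g^p\ }X,
$$
where the middle map collapses the complement of $\operatorname{int}B_1$.

Since $B_1/\partial B_1$ is an $n$-sphere, $g_q$ is nilpotent for $q\ne n$, and $g_n$ has exactly one non-zero eigenvalue $d$, counted with multiplicity. We have $d=\operatorname{tr}g_n\in\mathbb Z$, and (2.1) gives the formula. ∎

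## 4. Attracting blocks and realization

An *attracting block* for a continuous self-map $h$ of a manifold is a compact set $K$ with $h(K)\subset\operatorname{int}K$. We associate with it the sequence
$$
I_k(h,K)=1-\operatorname{ind}(h^k,\operatorname{int}K).
$$
If $K$ is an ENR, the Lefschetz–Hopf theorem gives
$$
I_k(h,K)=1-\sum_q(-1)^q\operatorname{tr}\bigl(h^k_*\colon H_q(K)\to H_q(K)\bigr).
\tag{4.1}
$$
We first show that these sequences are index sequences, and then construct the required blocks.

### 4.1. Cones

The first lemma is the radial construction of [7, 11].

**Lemma 4.1.** *Let $K$ be an attracting block for a continuous map $h\colon S^{n-1}\to S^{n-1}$. Let $\rho\colon S^{n-1}\to(0,\infty)$ be continuous, with*
$$
\rho(\theta)\ge2\ \text{ if }\theta\in K,\qquad \rho(\theta)\le\tfrac12\ \text{ if }h(\theta)\notin K .
\tag{4.2}
$$
*Then $0$ is a locally maximal fixed point of $f(r\theta)=r\rho(\theta)h(\theta)$, and $i(f^k,0)=I_k(h,K)$.*

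Such a function $\rho$ always exists, because the closed sets $K$ and $\{\theta\mid h(\theta)\notin\operatorname{int}K\}$ are disjoint.

*Proof.* Let $(r_k\theta_k)_{k\in\mathbb Z}$ be a non-zero full orbit. If some $\theta_k$ lies in $K$, then $r_k\to\infty$ as $k\to\infty$. Otherwise $r_k\to\infty$ as $k\to-\infty$. Thus $0$ is the only bounded full orbit.

Define a self-map of the closed unit ball by
$$
\hat f(r\theta)=\min\{r\rho(\theta),1\}\,h(\theta).
$$
Near $0$ we have $\hat f^k=f^k$. A periodic orbit of $h$ is either contained in $\operatorname{int}K$ or disjoint from $K$. By (4.2), the non-zero fixed points of $\hat f^k$ are therefore exactly the fixed points of $h^k$ in $\operatorname{int}K\subset S^{n-1}$.

On the set $\{r\theta\mid r>\frac12,\ \theta\in\operatorname{int}K\}$ we have $\hat f^k(r\theta)=h^k(\theta)$. By commutativity, these fixed points have total index $\operatorname{ind}(h^k,\operatorname{int}K)$. The total index on the ball is one, which proves the formula. ∎

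**Lemma 4.2.** *Let $n\ge4$ and let $K\ne\varnothing$ be an attracting block for a diffeomorphism $h$ of $\mathbb R^{n-1}$. Then $(I_k(h,K))$ is the index sequence of a locally maximal fixed point of a volume-preserving bi-Lipschitz homeomorphism $f$ of $\mathbb R^n$. The map $f$ is smooth away from the fixed point, and it preserves orientation exactly when $h$ does.*

*Proof.* By the disk theorem [13], the restriction of $h$ to a large closed ball extends to a diffeomorphism of $S^{n-1}=\mathbb R^{n-1}\cup\{\infty\}$, again denoted by $h$. Replace $K$ by a smooth compact submanifold of codimension zero that lies in $K$ and contains $h(K)$ in its interior. This does not change $I_k(h,K)$. The set $K'=S^{n-1}\smallsetminus\operatorname{int}K$ satisfies $h^{-1}(K')\subset K'$.

Every component of $K$ and of $K'$ has non-empty boundary. Hence there is a Morse function $v$ with regular value $0$ and $K=\{v\le0\}$ which has no local maximum in $K$ and no local minimum in $K'$.

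Choose a vector field along which $v$ strictly decreases away from its critical points. In Morse coordinates $v=v(p)-|a|^2+|b|^2$ at a critical point $p$, let the field be $(\alpha a,-\beta b)$ with $\alpha,\beta>0$. For $p\in K$ there is at least one $b$-coordinate, and we take $\beta$ so large that the divergence at $p$ is negative. For $p\in K'$ there is at least one $a$-coordinate, and we take $\alpha$ so large that the divergence is positive.

Let $\varphi_t$ be the flow. The time an orbit spends outside fixed small neighborhoods of the critical points is uniformly bounded. Consequently, as $t\to\infty$, the Jacobian of $\varphi_t$ tends to zero uniformly on $K$, and that of $\varphi_{-t}$ tends to zero uniformly on $K'$.

Put $h_1=\varphi_t\circ h\circ\varphi_t$, and let $J$ be the absolute value of its Jacobian for the round metric. For large $t$,
$$
J\le2^{-n}\ \text{ on }K,\qquad J\ge2^n\ \text{ on }h_1^{-1}(K').
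$$
The set $K$ is an attracting block for $h_1$, and $h_1|_K$ is homotopic to $h|_K$ in $K$. So $I_k(h_1,K)=I_k(h,K)$ by (4.1).

Apply Lemma 4.1 to $h_1$ with $\rho=J^{-1/n}$. In polar coordinates the absolute Jacobian of $f$ is $\rho^nJ=1$. Both $f$ and $f^{-1}$ are positively homogeneous of degree one and smooth away from $0$, so both are Lipschitz. ∎

### 4.2. Blocks in three-space

For a permutation $\sigma$ of a finite set, possibly empty, let $\operatorname{fix}(\sigma^k)$ denote the number of fixed points of $\sigma^k$. The matrix in the next statement need not be invertible.

**Proposition 4.3.** *Let $A$ be a square integer matrix and let $\sigma$ be a permutation. There is a diffeomorphism $h$ of $\mathbb R^3$, of either prescribed orientation, with an attracting block $K$ that is the disjoint union of*

1. *a handlebody $K_0$ with $h(K_0)\subset K_0$, on whose first homology $h$ acts by $A$, and*
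2. *balls which are mapped into one another according to $\sigma$.*

*In particular, $I_k(h,K)=\operatorname{tr}A^k-\operatorname{fix}(\sigma^k)$.*

*Proof.* Write $\mathbb R^3=\mathbb C\times\mathbb R$ and let $A$ have size $b\ge1$. Put $w(z)=\operatorname{dist}(z,\mathbb Z)$ and
$$
Y=\bigl(\{0\}\times[0,b]\bigr)\cup\{(w(z),z)\mid 0\le z\le b\}.
$$
This is a chain of $b$ triangles in the plane $\Pi=\mathbb R\times\mathbb R\subset\mathbb C\times\mathbb R$. Oriented by increasing $z$ along the graph of $w$, the triangles form a basis of $H_1(Y)$. Let $K_0$ be a smooth regular neighborhood of $Y$, and let $T$ be a rotation about the origin taking $\Pi$ to $\mathbb C\times\{0\}$.

*Step 1: realizing the matrix.* For each $j$ choose a loop in $T(Y)$, based at the origin and parametrized by $[j-1,j]$, which represents the $j$-th column of $A$. A uniformly small perturbation of the concatenated loops gives a path $\tilde w\colon[0,b]\to\mathbb C$ with the following properties:

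- $\tilde w=w$ near the integers;
- $\tilde w$ is smooth and non-zero away from the integers;
- the loop $z\mapsto(\tilde w(z),0)$, $z\in[j-1,j]$, lies in $\operatorname{int}T(K_0)$ and represents the $j$-th column of $A$ there.

The quotient $c=\tilde w/w$, extended by $1$ at the integers and outside $[0,b]$, is a smooth function $\mathbb R\to\mathbb C\smallsetminus\{0\}$. For $\delta>0$ the formula
$$
e(u,z)=T^{-1}\bigl(c(z)u,\ \delta z\bigr)
$$
therefore defines an orientation-preserving diffeomorphism of $\mathbb R^3$. As $\delta\to0$, the restriction of $T\circ e$ to $Y$ converges uniformly to the map that collapses $\{0\}\times[0,b]$ to the origin and sends $(w(z),z)$ to $(\tilde w(z),0)$. For small $\delta$ it follows that $e(Y)\subset\operatorname{int}K_0$ and that $e$ induces $A\colon H_1(Y)\to H_1(K_0)=H_1(Y)$.

*Step 2: realizing the permutation.* Take a closed ball containing $K_0$. Identify the set permuted by $\sigma$ with a finite set $E\subset\Pi$ such that both $E$ and $e(E)$ lie outside this ball. The complement of the ball is connected. After composing $e$ with a diffeomorphism supported in that complement, we have $e|_E=\sigma$.

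*Step 3: passing to a block.* Let $K$ be the union of $K_0$ and small disjoint balls about the points of $E$. Let $R$ be the identity or the reflection in $\Pi$, according to the desired orientation. In both cases $R$ fixes $Y\cup E$ pointwise.

Smooth regular neighborhoods are unique up to ambient isotopy fixing the polyhedron [9]. So there is an orientation-preserving diffeomorphism $s$ that fixes $Y\cup E$ pointwise and maps $K$ into the neighborhood $(e\circ R)^{-1}(\operatorname{int}K)$ of $Y\cup E$. The map $h=e\circ R\circ s$ sends $K$ into $\operatorname{int}K$ and agrees with $e$ on $Y\cup E$. This proves (1) and (2), and the formula follows from (4.1). ∎

### 4.3. Stacking blocks

With one more coordinate we can place a block next to the suspension of another block. The suspension changes the sign of the trace.

**Proposition 4.4.** *Let $A$ and $A'$ be square integer matrices and let $m\ge4$. There is a diffeomorphism $h$ of $\mathbb R^m$, of either prescribed orientation, with a non-empty attracting block $K$ such that*
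$$
I_k(h,K)=\operatorname{tr}A^k-\operatorname{tr}(A')^k .
$$

*Proof.* Apply Proposition 4.3, with the prescribed orientation and the empty permutation, to $A'$ and to $A\oplus(1)$. We obtain diffeomorphisms $h',h''$ with handlebody blocks $K',K''$.

Let $D$ be a closed ball containing $K'$ in its interior. After composing $h'$ with a radial diffeomorphism that is the identity on $K'$, we may assume that $h'(D)\subset\operatorname{int}D$. Two diffeomorphisms of $\mathbb R^3$ with the same orientation are smoothly isotopic. Choose a smooth family of diffeomorphisms $h_y$ with $h_y=h'$ for $y\le2$ and $h_y=h''$ for $y\ge4$.

Let $\tau$ be an increasing diffeomorphism of $\mathbb R$ that maps each of $[-2,-1]$, $[1,2]$ and $[4,5]$ into its own interior. Define
$$
h(x,y)=\bigl(h_y(x),\tau(y)\bigr),\qquad K=K_+\cup K_-\cup\bigl(K''\times[4,5]\bigr),
$$
where
$$
K_\pm=\bigl(K'\times[-2,2]\bigr)\cup\bigl(D\times\{y\mid 1\le\pm y\le2\}\bigr).
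$$
Then $h$ is a diffeomorphism of $\mathbb R^4$ with the prescribed orientation, and the ENR $K$ is an attracting block.

The sets $K_\pm$ are contractible and forward invariant, and their intersection is $K'\times[-2,2]$. By naturality of the Mayer–Vietoris sequence, the reduced homology of $K_+\cup K_-$ is concentrated in degree two, where $h$ acts by $A'$. The component $K''\times[4,5]$ has Lefschetz number $1-(\operatorname{tr}A^k+1)$. Hence (4.1) gives
$$
I_k(h,K)=1-\bigl(1+\operatorname{tr}(A')^k\bigr)+\operatorname{tr}A^k,
$$
as required for $m=4$.

For $m>4$, take the product of $h$ with the map $y\mapsto y/2$ of $\mathbb R^{m-4}$, and use the block $K\times[-1,1]^{m-4}$. ∎

## 5. Index sequences in all dimensions

### 5.1. The classification theorems

**Lemma 5.1.** *The class $\mathscr R$ consists of the sequences $\operatorname{tr}A^k-\operatorname{tr}(A')^k$, and the class $\mathscr C$ consists of the sequences $\operatorname{tr}A^k-\operatorname{fix}(\sigma^k)$. Here $A,A'$ range over square integer matrices and $\sigma$ ranges over permutations.*

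*Proof.* The sequence $\operatorname{tr}A^k-\operatorname{tr}(A')^k$ has zeta function $\det(1-tA')/\det(1-tA)$. Every integer polynomial with constant term one equals $\det(1-tA)$ for a companion matrix $A$. This proves the first assertion.

If $A'$ is a permutation matrix, the roots of $\det(1-tA')$ are roots of unity. Conversely, suppose that $\zeta=P/Q$ as in the definition of $\mathscr C$. Then $P$ divides $(1-t^a)^b$ in $\mathbb Z[t]$ for some $a,b\ge1$, with a cofactor of constant term one. Multiplying $P$ and $Q$ by this cofactor, we may take for $A'$ the matrix of a permutation with $b$ cycles of length $a$. ∎

**Theorem 5.2.** *Let $n\ge4$. A sequence $(i_k)$ is the index sequence of a locally maximal fixed point of a local homeomorphism of $\mathbb R^n$ if and only if*

1. *$(i_k)\in\mathscr C$, in the case $n=4$;*
2. *$(i_k)\in\mathscr R$, in the case $n\ge5$.*

*Each such sequence is realized by a volume-preserving bi-Lipschitz homeomorphism of $\mathbb R^n$, of either prescribed orientation, which is smooth away from the fixed point.*

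*Proof.* By (2.1), every index sequence lies in $\mathscr R$. For $n=4$ the numerator in (2.1) is $\det(1-tg_1)\det(1-tg_3)$. The roots of the first factor are roots of unity by Proposition 3.1. The same holds for the second factor, by Theorem 2.2 and Proposition 3.1 applied to $f^{-1}$.

Conversely, write the sequence as in Lemma 5.1. It equals $(I_k(h,K))$ for an attracting block in $\mathbb R^{n-1}$, by Proposition 4.3 if $n=4$ and by Proposition 4.4 if $n\ge5$. Lemma 4.2 completes the proof. ∎

**Theorem 5.3.** *Let $n\ge3$. A sequence $(i_k)$ is the index sequence of a locally maximal fixed point of a continuous map of $\mathbb R^n$ if and only if*

1. *$(i_k)\in\mathscr C$ or $i_k=-d^k$ for some $d\in\mathbb Z$, in the case $n=3$;*
2. *$(i_k)\in\mathscr R$, in the case $n\ge4$.*

*For $n=3$, the sequence lies in $\mathscr C$ unless the fixed point is a source.*

*Proof.* Necessity for $n\ge4$ follows from (2.1). Let $n=3$. If $\operatorname{spec}_3(f)\ne\varnothing$, then Proposition 3.2 shows that $0$ is a source and that $i_k=-d^k$. Otherwise the numerator in (2.1) is $\det(1-tg_1)$, and $(i_k)\in\mathscr C$ by Proposition 3.1.

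For the converse, let $Y\subset\mathbb R^{n-1}$ be a compact polyhedron with a self-map $\psi$. Let $\pi\colon K\to Y$ be the retraction of a regular neighborhood. By Tietze's theorem, $\psi\circ\pi$ extends to a map $h\colon S^{n-1}\to\mathbb R^{n-1}\subset S^{n-1}$, for which $K$ is an attracting block. By Lemma 4.1, $(I_k(h,K))$ is an index sequence.

For $n=3$, let $Y$ be the disjoint union of a wedge of circles and a finite set, with $\psi$ acting by $A$ and $\sigma$. For $n\ge4$, let $Y$ be a wedge of circles and two-spheres, with $\psi$ acting by $A$ on $H_1$ and by $A'$ on $H_2$. By (4.1) and Lemma 5.1 this realizes $\mathscr C$ and $\mathscr R$ respectively.

Finally, Lemma 4.1 with $K=S^2$ and $h$ of degree $d$ gives $i_k=1-(1+d^k)=-d^k$. ∎

### 5.2. Periodic orbits on closed manifolds

The *Lefschetz zeta function* of a self-map $f$ of a closed manifold is the zeta function of the sequence of Lefschetz numbers of its iterates.

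**Corollary 5.4.** *Let $f$ be a self-map of a closed manifold $M$ with finitely many periodic orbits, each isolated as an invariant set. Assume that either*

1. *$\dim M=4$ and $f$ is a homeomorphism, or*
2. *$\dim M=3$, $f$ is continuous, and no periodic point is a source for its return map.*

*Then every zero of the Lefschetz zeta function of $f$ is a root of unity.*

*Proof.* Choose one point $p$ on each periodic orbit, with least period $m_p$. It is a locally maximal fixed point of $f^{m_p}$. Let $\zeta_p$ be its zeta function. By commutativity the indices are constant along the orbit, so the Lefschetz–Hopf theorem identifies the Lefschetz zeta function with $\prod_p\zeta_p(t^{m_p})$. By Theorems 5.2 and 5.3, the zeros of each factor are roots of unity. ∎

**Remark 5.5.** A map of $S^3$ of degree $d$ has Lefschetz zeta function $(1-dt)/(1-t)$. If $|d|\ge2$ and all periodic orbits are isolated invariant sets, none of them a source, then there are infinitely many periodic orbits. Results of this kind for $S^2$ are proved in [8].

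## 6. Postlude

We close with two questions on finer structures.

### 6.1. Symplectic homeomorphisms

Theorem 5.2 shows that preservation of volume does not restrict the index sequence when $n\ge4$. Lemma 4.2 controls only the Jacobian, and it does not produce $C^0$-limits of symplectic diffeomorphisms. Which sequences in $\mathscr C$ occur at locally maximal fixed points of symplectic homeomorphisms of $\mathbb R^4$?

### 6.2. The full Conley index

The index sequence records only the alternating sum in (2.1). The individual degrees of the Conley index of a point satisfy further compatibility conditions, cf. [7]. It would be interesting to determine which shift equivalence classes of pointed maps arise as the index map of a single fixed point in a given dimension.
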